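# Exact costs of random-link matching problems on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimum-cost matching with exponential weights on random graphs of fixed coordination $z\ge3$. For the assignment problem and the fractional matching problem on the configuration model, we prove an exact formula for the average optimal cost at every size. It is a sparse counterpart of Parisi's formula, and it gives the $1/N$ correction of both problems as a one-dimensional integral. We also prove that, on simple random regular graphs, these two problems and ordinary matching share an asymptotic cost determined by the area under an algebraic curve. For $z=3$ this cost is $9-3\sqrt3\,\pi/2$. Its $1/z^2$ coefficient at large $z$ is found in closed form.

## 1. Introduction

Random-link matching is one of the few disordered systems in which the predictions of statistical physics can be tested against exact results. Mézard and Parisi computed its asymptotic cost on complete graphs [1], and Aldous proved their prediction [2]. With exponential weights, the mean cost of the $n\times n$ assignment problem is exactly $\sum_{i\le n}i^{-2}$ [3–5]. This formula has been extended to inhomogeneous rates, flows and fractional matchings [6,7], and the whole distribution can be computed recursively [8]. All these identities concern fully-connected graphs.

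Parisi, Perrupato and Sicuro [9] studied the problem on random regular graphs with the cavity method. They estimated the asymptotic cost by population dynamics and derived the vanishing of its $1/z$ term. They also wrote the $1/N$ correction as a series over cycles, which they evaluated numerically. In the assignment problem an additional constant was left undetermined.

Rigorous work on sparse graphs has mostly treated maximum-weight matchings with no constraint on their size [10,11]. Enriquez, Liu, Ménard and Perchet [12] characterize the best asymptotically maximal matchings by a distributional equation. Their convergence theorem for exactly maximal matchings assumes a subcriticality condition that fails on regular graphs.

Here we show that the sparse problem is exactly solvable at finite size. The proof combines the nesting and urn arguments of Buck, Chan and Robbins [6] and Wästlund [7] with a decomposition of matroid polytopes due to Derksen and Fink [13]. The exact formula and the $1/N$ terms are proved for the configuration model, which allows loops and multiple edges. The leading order is also proved for simple graphs. We do not determine the $1/N$ term of ordinary non-bipartite matching.

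Section 2 states the results and compares them with the data of [9]. Section 3 proves the exact formula, and Section 4 expands it at large size. Sections 5 and 6 treat simple graphs and large $z$, and Section 7 concludes. A contour estimate is proved in the Appendix.

## 2. The random-link matching problem

Fix $z\ge3$, and give the edges of a $z$-regular graph on $N$ vertices independent exponential weights of mean one.

The matching problem (MP) asks for a perfect matching of least weight. The assignment problem (AP) is the MP on a bipartite graph. In the fractional matching problem (FMP), edge occupancies lie in $[0,1]$ and sum to one at each vertex, a loop counting twice. In the normalization of [9], the optimal cost is $z/N$ times the least weight, and its mean is the average optimal cost (AOC).

We use two configuration models, with $m=zn$ in both.

- **(A)** There are $n$ vertices on each side, so $N=2n$. The $m$ half-edges of one side are joined to those of the other by a uniform bijection. $C_n$ is the least weight in the AP.
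- **(F)** There are $N=n$ vertices, $m$ is even, and the $m$ half-edges are paired uniformly. $C_n$ is twice the least weight in the FMP.

In both models the AOC is $z\,\mathbb EC_n/2n$.

### 2.1 The exact cost

Throughout, $u=1-x$, $v=1-y$ and $s=1-t$. Define polynomials $p,q$ in $t$ and a constant $\gamma$:

| | $p$ | $q$ | $\gamma$ |
|---|---|---|---|
| (A) | $(t+su^z)(t+sv^z)$ | $(1-sxy)^2$ | $2$ |
| (F) | $v^z+t(u^z-v^z)+t^2(1-u^z)$ | $1-2sxy+s^2x^2$ | $3$ |

For $0\le x\le y\le1$, both $p$ and $q$ are probability generating functions. We write $[t^j]$ for a Taylor coefficient at $t=0$.

**Theorem 1.** *In both models, for every $n$,*
$$
\mathbb EC_n=2(m+1)\iint_{0<x<y<1}[t^{n-1}]\frac{p^n}{s\,q^{(m+\gamma)/2}}\,dx\,dy. \tag{1}
$$

For $n=2$ this gives $\frac2z+\frac{z-1}{z(2z-1)}$ in (A), and $\frac{14}{15}$ in (F) with $z=3$. Both values can be checked by listing the pairings.

### 2.2 The asymptotic cost

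Let
$$H(x,y)=u^z+v^z+zxy-1.$$
For $0<y<1$, let $\xi(y)$ be the least positive root of $H(\cdot,y)$. The Appendix shows that $\xi$ is a decreasing analytic involution and that $H_x,H_y<0$ on its graph $\Gamma$. Call its fixed point $y_*$, and put $\mathcal A_z=\int_0^1\xi(y)\,dy$.

**Theorem 2.** *On a uniform simple $z$-regular graph with $N$ even, the optimal costs of the MP and of the FMP converge, in probability and in mean, to*
$$E_z=\tfrac12z^2\mathcal A_z .$$
*So does that of the AP on a uniform simple bipartite $z$-regular graph.*

A perfect matching fails to exist with probability $o(1)$. On that event we use a maximum matching, as in [9].

### 2.3 Finite-size corrections

Let $\sigma^2$ be the variance of $p$ minus $z/2$ times the variance of $q$. Explicitly,
$$
\begin{aligned}
\sigma_{\rm A}^2&=u^z(1-u^z)+v^z(1-v^z)-zxy(1-xy),\\
\sigma_{\rm F}^2&=\sigma_{\rm A}^2+2v^z(1-u^z)-zx^2(1-y^2).
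\end{aligned}
$$

**Theorem 3.** *In both models $\mathbb EC_n=zn\mathcal A_z+c_z+o(1)$, where*
$$
c_z=\mathcal A_z+z\int_{y_*}^1\left[\frac1{H_x}\Big(1-2\gamma xy+\partial_x\frac{\sigma^2}{H_x}\Big)\right]_{x=\xi(y)}dy-\frac{z\sigma^2}{2H_x^2}\bigg|_{x=y=y_*}. \tag{2}
$$

Thus the coefficient of $1/N$ in the AOC is $zc_z^{\rm A}$ in (A) and $zc_z^{\rm F}/2$ in (F).

For $z=3$ we have $H=(u+v-1)(u^2-uv+v^2+u+v-2)$, and $\Gamma$ is the elliptic arc
$$
x=\frac{\omega^2}{1+\sqrt3\,\omega+\omega^2},\qquad y=\frac1{1+\sqrt3\,\omega+\omega^2},\qquad \omega>0. \tag{3}
$$
On this arc $dy/H_x=d\omega/3\omega$, and $y_*$ corresponds to $\omega=1$. All the integrands are rational in $\omega$, and integration gives
$$
\mathcal A_3=2-\frac\pi{\sqrt3},\qquad c_3^{\rm A}=\frac23\Big(1-\frac\pi{\sqrt3}\Big),\qquad c_3^{\rm F}=1-\frac\pi{\sqrt3}+\frac4{3\sqrt3}.
$$

### 2.4 Comparison with numerical results

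Theorem 2 gives $E_3=9-3\sqrt3\,\pi/2=0.8379029\ldots$ The value extrapolated from finite graphs in [9] is $0.837903(3)$.

The curve $\Gamma$ also solves the cavity equation $h\overset{d}{=}\min_{i\le z-1}(w_i-h_i)$. Put $x(\lambda)=\mathbb P(w-h\le\lambda)$ and $y(\lambda)=x(-\lambda)$. The equation becomes $zx'=-H_y$, $zy'=H_x$, so $H$ is conserved. A first integral of this kind was used for the complete graph in [14]. For $z=3$ the solution is (3) with $\omega=\exp\lambda$.

The $1/N$ data of [9] refer to simple graphs. **The following comparison assumes the cycle ansatz of [9] and is not a proof.** Under that ansatz, a loop and a double edge shift the least weight by
$$
\phi_1=\mathbb E\min(\hat h,w/2)-\mathbb Eh,\qquad \phi_2=\mathbb E\min(\hat h_1+\hat h_2,w_1,w_2)-2\mathbb Eh,
$$
where $\hat h$ is a minimum of $z-2$ copies of $w-h$. For $z=3$, equation (3) gives
$$
\phi_1=\tfrac\pi{\sqrt3}-\tfrac12-\ln(2+\sqrt3),\qquad \phi_2=\tfrac\pi{\sqrt3}-\tfrac32-\tfrac{7\pi^2}{18}+2\sqrt3\sum_{j\ge1}\frac{\sin(j\pi/3)}{j^2}.
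$$
Asymptotically, (A) has two double edges on average, and (F) has one loop and one double edge. Removing their contributions gives:

| | Predicted $1/N$ coefficient | Estimates in [9] |
|---|---|---|
| AP | $3c_3^{\rm A}-6\phi_2=-1.5765$ | $-1.5771(3)$ (fit) |
| FMP | $\frac32c_3^{\rm F}-3\phi_1-3\phi_2=-0.0310$ | $-0.03169(6)$ (fit), $-0.0318(6)$ (cycle sum) |

Both fits lie about $7\cdot10^{-4}$ below our values. For the FMP this is well outside the quoted error of the fit.

## 3. The cost at finite size

Our induction leaves the class of graphs, so we prove a more general statement. A matroid is *laminar* if its independent sets $I$ are defined by upper bounds on $|I\cap L|$, for a family of sets $L$ that are pairwise nested or disjoint. This class is closed under deletion and contraction. The facts used below about flows and matroid intersection can be found in [15].

Let $M_1,M_2$ be laminar matroids on $m$-element sets $\Omega_1,\Omega_2$.

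- In (A) the sets are disjoint. A uniform bijection defines $m$ arcs from $\Omega_1$ to $\Omega_2$, with independent exponential weights.
- In (F) we take $\Omega_1=\Omega_2$ and $M_1=M_2$. Each pair of a uniform pairing defines two opposite arcs that share one exponential weight.

Let $C_k$ be the least weight of $k$ arcs whose tails are independent in $M_1$ and whose heads are independent in $M_2$. Set $C_k=0$ for $k\le0$. We assume
$$
\operatorname{rk}_1S+\operatorname{rk}_2T<k\ \Longrightarrow\ |S|+|T|<m. \tag{$*$}
$$
By the matroid intersection theorem, $C_k$ is then finite.

Give the elements independent uniform labels in $[0,1]$, and let $\Omega_i(x)$ consist of those with label at most $x$. Put
$$R=\mathbb E\,t^{\operatorname{rk}_1\Omega_1(x)+\operatorname{rk}_2\Omega_2(y)}.$$
Let $\mu=1$ and $\mathcal D=[0,1]^2$ in (A). Let $\mu=2$ and $\mathcal D=\{0<x<y<1\}$ in (F).

**Proposition 4.** *Under $(*)$,*
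$$\mathbb EC_k=\mathcal F_k:=\mu(m+1)\iint_{\mathcal D}[t^{k-1}]\frac{R}{s\,q^{(m+\gamma)/2}}\,dx\,dy.$$

For Theorem 1, take $k=n$ and call a set of half-edges independent if it has at most one at each vertex. Then $(*)$ holds, because $|S|\le z\operatorname{rk}S$, and $R=p^n$. The proposition also covers partial matchings and every degree sequence satisfying $(*)$.

We first check convergence. Let $\rho=u+v$ in (A) and $\rho=(u^2+v)^{1/2}$ in (F). The two random sets equal a given pair $S,T$ with probability at most $\rho^{2m-|S|-|T|}$. Since $|q|\ge c\rho^2$ on a disc $|t|\le c'\rho$, we have $[t^j]s^{-1}q^{-l/2}=O(\rho^{-l-j})$.

The pair $S,T$ enters with $j=k-1-\operatorname{rk}_1S-\operatorname{rk}_2T\ge0$. Adding $j$ elements to $S$ one at a time, we get $|S|+|T|+j<m$ from $(*)$. So the integrand is $O(\rho^{1-\gamma})$, which is integrable.

We now argue by induction on $m$, the case $k\le0$ being trivial.

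### 3.1 Reduction to a matroid with a coloop

By Edmonds' integrality theorem, $C_k$ is the value of a linear program for a vector $f\in[0,1]^{\Omega_1}$ of total mass $k$. In (F), averaging with the reversed solution lets us require $f$ to be equal on the two elements of each pair. With this requirement the optimizer $f^{(k)}$ is almost surely unique.

Truncating $M_1$ to rank $k$ changes neither $C_k$, $\mathcal F_k$ nor $(*)$. For a chain $\mathcal X$ of sets $\emptyset\ne X_1\subsetneq\dots\subsetneq X_l=\Omega_1$, let $M_{\mathcal X}$ be the matroid defined by $|I\cap X_i|\le\operatorname{rk}_1X_i$. The cone decomposition of Derksen and Fink [13, §4], intersected with the unit cube, states that the base polytopes satisfy
$$\mathbf 1_{B(M_1)}=\sum_{\mathcal X}(-1)^{m-l}\,\mathbf 1_{B(M_{\mathcal X})}.$$
Taking Euler characteristics, the same relation holds for the indicator that the polytope meets a given closed convex set (compare [16]).

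The condition $C_k\le c$ has this form. So does the condition "$\operatorname{rk}_1S\ge i$ and $\operatorname{rk}_1T\ge j$" for $S\subseteq T$, by the greedy algorithm. Hence $\mathbb EC_k$ and $\mathcal F_k$ both satisfy the relation. In (F), the matroid is replaced on both sides.

Each $M_{\mathcal X}$ has rank function at least $\operatorname{rk}_1$, so it satisfies $(*)$. Its constraints of capacity $k$ can be dropped, and the remaining ones involve only a proper subset of $\Omega_1$. We may therefore assume that $M_1$ has a coloop $e$.

### 3.2 The occupancy of the coloop

**Lemma 5.** $\displaystyle \mathbb Ef^{(k)}_e=\int_0^1\mathbb P\big(\operatorname{rk}_1(\Omega_1(x)\setminus e)<k\big)\,dx.$

*Proof.* We adapt the urn argument of [6,7]. Suppose that $f^{(j)}$ is supported on a flat $\Phi$ of rank $j<k$. Initially $j=0$ and $\Phi$ is the set of loops.

Let $M^\Phi$ be the direct sum of $M_1|\Phi$ and the free matroid on the complement. In (F) it is used on both sides. A vector with mass at most one outside $\Phi$ is feasible for $M^\Phi$ exactly when it is feasible for $M_1$. So $f^{(j)}$ is locally, and hence globally, optimal for $M^\Phi$.

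Represent the problem for $M^\Phi$ as a minimum-cost flow. The source has a unit arc to each element outside $\Phi$ and one arc of capacity $j$ towards $\Phi$. In (F) the sink is treated in the same way. An optimal integer flow $I$ of value $j$ saturates the arcs of capacity $j$. A shortest augmenting path therefore starts at some $a\notin\Phi$ and, in (F), ends at some $b\notin\Phi$. The augmented flow has mass one outside $\Phi$, so it gives $f^{(j+1)}$.

Say that we *draw* $a$ in (A), and also in (F) if $a=b$. Otherwise we draw $a$ and $b$ in an order chosen by a fair coin. In (A), or if $b\in\operatorname{span}(\Phi+a)$, the vector $f^{(j+1)}$ is supported on the flat $\operatorname{span}(\Phi+a)$ of rank $j+1$, and we repeat.

In the remaining case, reversing the arcs of the new solution gives another optimum. So $I$ also has a shortest augmenting path from $b$ to $a$. If the two paths shared an inner node, there would be a shortest path from $a$ to $a$. That would give an optimizer with $f_a=1$ instead of $1/2$, contradicting uniqueness.

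We can thus augment along both paths. The optimal cost is convex in the flow value, so the result is optimal of size $j+2$ for $M^\Phi$. It is feasible for $M_1$ and supported on the flat $\operatorname{span}(\Phi+a+b)$ of rank $j+2$. Again we repeat.

Now relabel the instance by a permutation of $\Omega_1\setminus\Phi$. This preserves its law, the matroids $M^{\Phi'}$ for $\Phi'\subseteq\Phi$, and all earlier draws. Given the past and their number, the next draws are therefore uniform without replacement outside $\Phi$. Consequently each rank-increasing draw is uniform outside the span of its predecessors. This is also the law of the greedy basis for the order given by the random labels.

Finally, $f_e^{(k)}$ is the indicator that $e$ is among the first $k$ rank-increasing draws. If $k$ falls in the middle of a double step, this holds after averaging over the coin. Conditioning on the label of $e$ gives the formula. ∎

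### 3.3 The recursion

Let $b$ be the uniformly random partner of $e$. Let $w$ be the weight of this pair, and put $\varepsilon=\operatorname{rk}_2\{b\}$. A prime will denote the problem with $e$ deleted and $b$ contracted.

At $w=0$ we have $C_k=C'_{k-\mu\varepsilon}$. This is clear if $b$ is a loop. Otherwise, any primed solution can be extended by the $\mu$ arcs of weight zero. Conversely, removing at most $\mu$ arcs from any solution makes it feasible for the primed problem. The primed problem satisfies $(*)$, as one sees by adding $b$ to $T$, and in (F) also to $S$.

For an exponential variable, $\mathbb Eg(w)=g(0)+\mathbb Eg'(w)$; this device is used in [4]. Since $\partial C_k/\partial w=\mu f_e^{(k)}$, Lemma 5 gives
$$
\mathbb EC_k=\mathbb EC'_{k-\mu\varepsilon}+\mu\int_0^1\mathbb P\big(\operatorname{rk}_1(\Omega_1(x)\setminus e)<k\big)\,dx. \tag{4}
$$
It remains to show that $\mathcal F_k$ obeys the same recursion. Let $\bar R$ be $R$ with $e$ deleted.

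In (A), we have $R=(1-sx)\bar R$ and $\mathbb E_b[t^\varepsilon R']=\bar R+\frac vm\partial_y\bar R$. Therefore
$$
\frac{(m+1)R}{(1-sxy)^{m+2}}-\frac{m\,\mathbb E_b[t^\varepsilon R']}{(1-sxy)^{m+1}}=-\partial_y\frac{v\bar R}{(1-sxy)^{m+1}}.
$$

In (F), put $\mathcal L=u\partial_x+v\partial_y$. Then $R=(1-sy-stx)\bar R$ and $\mathbb E_b[t^{2\varepsilon}R']=\bar R+\mathcal L\bar R/(m-1)$. The identity $1-sy-stx=q+\frac12\mathcal Lq$ yields
$$
\frac{(m+1)R}{q^{(m+3)/2}}-\frac{(m-1)\,\mathbb E_b[t^{2\varepsilon}R']}{q^{(m+1)/2}}=-\operatorname{div}\frac{(u,v)\,\bar R}{q^{(m+1)/2}}.
$$

Divide by $s$, extract $[t^{k-1}]$ and integrate over $\mathcal D$. The only flux is through $y=0$ in (A) and through $x=0$ in (F). There $q=1$, and the flux is the integral in (4).

The singular corner in (F) contributes nothing. The convergence estimate above gives $[t^{k-1}]s^{-1}\bar Rq^{-(m+1)/2}=O(\rho^{-2})$, so the flux through $u=\delta$ is $O(\delta\ln\delta^{-1})$. This proves Proposition 4 and Theorem 1. ∎

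## 4. The large-size expansion

Let $P_n$ be the integrand in (1), and put $\psi=p/(tq^{z/2})$. On a circle enclosing no zero of $q$,
$$
P_n=\mathbf 1\{|t|>1\}+\frac1{2\pi i}\oint\psi^nq^{-\gamma/2}\,\frac{dt}s. \tag{5}
$$
The function $\Lambda(\lambda)=\ln\psi(\exp\lambda)$ satisfies $\Lambda(0)=0$, $\Lambda'(0)=-H$ and $\Lambda''(0)=\sigma^2$. Below, $c$ and $C$ are positive constants independent of $n$. The Appendix proves the following.

**Lemma 6.** *Let $0<x\le y<1$, and let $r$ be the first critical point of $\psi$ on the positive axis.*

1. *The sign of $r-1$ is that of $\xi(y)-x$. Off $\Gamma$ we have $\psi(r)<1$, and on $\Gamma$ we have $\sigma^2>0$.*
2. *The polynomial $q$ has no zero in $|t|\le r$. On $|t|=r$ we have $|q|\ge q(0)/18$ and $|\psi|\le\psi(r)$.*
3. *Near a compact arc of $\Gamma$, for $|t|$ near $1$ and $\varphi=\arg t$,*
$$|\psi(t)|\le\psi(|t|)\exp\big[-c\sin^2\varphi-c(y-x)\sin^4(\varphi/2)\big].$$
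4. *If $v$ is small and $x\ge v^{5/4}$, then $r\le2v^{3/2}/x$ and $\psi(r)\le1-cxv$.*

We estimate $n\iint(P_n-\mathbf 1\{x<\xi(y)\})$. Fix a small $v_0$ and split the triangle into three regions.

### 4.1 The edge: $v\le v_0$, $x\ge v^{5/4}$

On the circle $|t|=r$, Lemma 6 gives
$$
n|P_n|\le Cn\,v^{3/2}x^{-1}q(0)^{-\gamma/2}\exp(-cnxv)\le Cv^{1/2}x^{-2}q(0)^{-\gamma/2}.
$$
The last factor is bounded for $x\le1/2$, and it is always at most $1/uv$. This region therefore contributes $O(v_0^{1/4})$, uniformly in $n$.

### 4.2 The corner: $v\le v_0$, $x\le v^{5/4}$

We show that, uniformly in $n$,
$$
n\,\Big|\int_0^{v^{5/4}}P_n\,dx-\xi(y)\Big|\le Cv^{-3/4}. \tag{6}
$$

Write $\ln\psi=s\mathcal H$. The function $\mathcal H$ is analytic for small $x,v$ and $1/3<|t|<3$, and it equals $H$ at $t=1$. Direct differentiation gives
$$
\mathcal H|_{x=0}=v^z/t+O(v^{2z}),\qquad \mathcal H_x=-zv\,\big(1+O(v^{1/4})\big),
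$$
and the higher $x$-derivatives are bounded. In particular $\xi\asymp v^{z-1}$ and $|H|\asymp v|x-\xi|$.

With $W=v^z+xv\le C(v^z+|H|)$, we have
$$\ln\psi=v^z(t^{-1}-1)+zxv(t-1)+O(v^{1/4}W).$$
The real part of the error is even in $\varphi$, so Cauchy's estimates show that it varies by $O(v^{1/4}W\varphi^2)$ along a circle. Hence, for $1/2\le|t|=\exp\lambda\le2$,
$$
|\psi(t)|\le\psi(|t|)\le\exp(-\lambda H+C\lambda^2W). \tag{7}
$$

Use (5) with $|t|>1$ for $x<\xi$, and with $|t|<1$ for $x>\xi$. Define $B_0=q^{-\gamma/2}$ and $B_{j+1}=-\partial_x(B_j/\mathcal H_x)$. Then
$$B_0/\mathcal H_x=-(zv)^{-1}+O(v^{-3/4}),\qquad B_1=O(v^{-2}),\qquad B_2=O(v^{-4}).$$
On each of the two intervals, integrate by parts:
$$
\int\psi^nB_0\,dx=\sum_{j<J}\left[\frac{\psi^nB_j}{(ns)^{j+1}\mathcal H_x}\right]+\frac1{(ns)^J}\int\psi^nB_J\,dx.
$$
Take $J=1$ if $nv^z\le1$, and $J=2$ otherwise. All the bounds that follow include the prefactor $n$ in (6).

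*The remainder.* Use the radii $\exp(\pm\lambda)$, where $\lambda=\lambda_0\min\{1,(nv^z)^{-1/2}\}$ and $\lambda_0$ is small. By (7), $|\psi|^n\le C\exp(-cn\lambda v|x-\xi|)$. For $J=1$ the remainder is $O(v^{-2}v^{5/4})$. For $J=2$ it is $O(n^{-2}\lambda^{-3}v^{-5})=O(v^{2z-5})$.

*The outer endpoints.* Use $|t|=2$ at $x=0$ and $|t|=1/2$ at $x=v^{5/4}$. On both circles $|\psi|\le1$. The terms with $j=1$ are $O(n^{-1}v^{-3})=O(1)$. Those with $j=0$ are $O(v^{-3/4})$ plus a constant times $v^{-1}\oint\psi^ns^{-2}dt$. At $x=0$ this integral vanishes, because $\psi$ is a polynomial in $1/t$. At $x=v^{5/4}$, moving to $|t|=r$ bounds it by $O(v^{1/4})$.

*The endpoint $x=\xi$.* The contributions of the two intervals combine into a residue at $t=1$, where $\psi^n=1+O(nv^zs^2)$. For $j=0$ the residue is $\partial_t(B_0/\mathcal H_x)=O(v^{-3/4})$. For $j=1$ it is $O(v^{z-3})$.

This proves (6). The corner also contributes $O(v_0^{1/4})$.

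### 4.3 The bulk: $v\ge v_0$

At every point off $\Gamma$, Lemma 6 supplies a circle on which $|\psi|<1$. At $x=0$ the circle $|t|=2$ serves. By compactness, $P_n-\mathbf 1\{x<\xi(y)\}$ is exponentially small outside any fixed neighbourhood of $\Gamma$.

Near $\Gamma$, use the radius $\exp(\pm n^{-1/2})$, with the sign of $H$. Then $\psi(|t|)^n\le C\exp(-\sqrt n|H|)$. By part 3 of Lemma 6, the left half of the circle contributes
$$O\big(n^{-1/2}\exp[-\sqrt n|H|-cn(y-x)]\big),$$
whose integral over the region is $O(n^{-2})$.

On the right half, part 3 gives Gaussian decay away from $t=1$. Put $t=\exp\lambda$, expand $\Lambda$ to third order, and use
$$q^{-\gamma/2}\frac{dt}s=-\frac{d\lambda}\lambda\Big[1+\big(\tfrac12-\gamma xy\big)\lambda+O(\lambda^2)\Big].$$
Let $\mathcal N$ be the standard normal distribution function, and put $Z=\sqrt nH/\sigma$. Gaussian integration gives, apart from the left half-circle,
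$$
P_n=\mathcal N(Z)+\frac{\gamma xy-\frac12}{\sigma\sqrt n}\,\mathcal N'(Z)+\frac{b(x,y)}{\sqrt n}\,\mathcal N'''(Z)+O\big(n^{-1}\exp(-\sqrt n|H|)\big),
$$
where $b$ is smooth.

The curve $\Gamma$ meets the lines $x=y$ and $v=v_0$ transversally, so we can integrate with $H/\sigma$ as a smooth coordinate. The last two terms contribute $o(1/n)$, since $\int\mathcal N'''=0$. Therefore
$$
n\iint\big(P_n-\mathbf 1\{x<\xi(y)\}\big)\longrightarrow\iint\Big[\big(\gamma xy-\tfrac12\big)\delta(H)+\tfrac12\sigma^2\delta'(H)\Big],
$$
where only the branch $\Gamma$ of $H=0$ is counted. Integrating by parts in $x$ gives
$$
\iint\sigma^2\delta'(H)=\int_{y_*}^{1-v_0}\frac1{H_x}\,\partial_x\frac{\sigma^2}{H_x}\,dy-\frac{\sigma^2}{2H_x^2}\bigg|_{x=y=y_*}.
$$

The part of the triangle with $x<\xi(y)$ has area $\mathcal A_z/2$. Multiply by the prefactor in (1), let $n\to\infty$, and then let $v_0\to0$. The uniform bounds of Sections 4.1 and 4.2 show that the last limit exists. This proves Theorem 3. ∎

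## 5. Simple graphs

We now prove Theorem 2. In (F), $C_k$ is the cost of a $k$-matching in the bipartite double cover.

With high probability, the nontrivial adjacency eigenvalues in both configuration models have modulus at most $2\sqrt{z-1}+o(1)$ [17,18]. So, in the bipartite graph or the double cover, every set $S$ of at most $n/2$ vertices on one side has at least $(1+c)|S|$ neighbours. Growing alternating trees from two unmatched vertices then shows that every non-perfect matching has an augmenting path of length $O(\ln n)$. Also, with high probability, all weights are at most $2\ln n$.

It follows that $C_n$ equals
$$\widetilde C=\min_{k\le n}\big[C_k+(n-k)\ln^3n\big]$$
with high probability. Both are at most twice the total edge weight, so their means differ by $o(n)$. Changing one weight or switching two edges changes $\widetilde C$ by $O(\ln^3n)$. Azuma's inequality and Theorem 3 now give $C_n/n\to z\mathcal A_z$ in probability.

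The probability of being simple stays bounded away from zero, and conditioning on it gives the uniform law [19]. This settles convergence in probability for the AP and the FMP.

For the MP, the FMP gives a lower bound. For the upper bound, put $K=\lfloor\sqrt{\ln N}\rfloor$. By a first-moment count, with high probability $G$ has at most $\sqrt N$ cycles of length at most $K$, and no connected subgraph on at most $5K$ vertices contains two cycles. Delete one edge from each short cycle, obtaining a graph $G'$.

The double cover of $G'$ still expands. It suffices to consider sets $S$ that, together with their neighbours, form a connected set.

- If this set has at most $K$ vertices, it is a tree. All vertices of $S$ have degree at least two, and all but at most two have degree $z$. So $S$ has at least $3|S|/2$ neighbours.
- Otherwise $S$ has lost only $O(|S|/K)$ neighbours, because the deleted edges are more than $2K$ apart.

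Remove the deleted edges from the optimal solution in the double cover, and augment again. This produces a fractional perfect matching $f$ of $G'$ whose weight exceeds the FMP optimum by $O(\sqrt N\ln^2N)$.

Consider the vector $(1-\epsilon)f+\epsilon/z$ on the edges of $G$, with $\epsilon=C/K$. By Edmonds' theorem [15], it is a convex combination of perfect matchings if it puts mass at least one on the boundary of every odd vertex set $S$ with $|S|\le N/2$.

For $|S|>K$, this follows from the edge expansion $|\partial S|\ge c|S|$. For $|S|\le K$, the graph $G'[S]$ is bipartite with unequal sides, so $f(\partial S)\ge1$. Moreover $|\partial S|\ge z$, because each component of $G[S]$ has at most one cycle.

Thus the least weights in the MP and the FMP differ by $o(N)$. Convergence in mean follows in all cases, since the costs are bounded by a constant times the empirical mean of the weights. ∎

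## 6. The fully-connected limit

**Corollary 7.** *As $z\to\infty$,*
$$
E_z=\frac{\zeta(2)}2+\frac{4\zeta(5)-2\zeta(2)\zeta(3)-\zeta(4)/8}{z^2}+O(z^{-3}).
$$

The coefficient is $0.0578\ldots$, and the fit in [9] gave $0.057(1)$.

*Proof.* Put $U=u^z$, $V=v^z$ and $X(U)=z(1-U^{1/z})$. On $\Gamma$,
$$U=1-V-X(U)X(V)/z,\qquad 2E_z=\int_0^1X(U)\,V^{1/z-1}dV.$$
The ranges $V<z^{-10}$ and $1-V<z^{-10}$ contribute $O(z^{-3})$, because $\xi<\sqrt V$ (see the Appendix).

Elsewhere, let $L=1+|\ln V(1-V)|$. On the disc $|U-1+V|\le V(1-V)/2$ we have $|X(U)|\le CVL$, and also $X(V)\le C(1-V)L$. The real points of this disc satisfy $\sqrt U+\sqrt V>1$, which selects the branch $\Gamma$. The Lagrange series for $X(U)$ therefore converges with ratio $O(L^2/z)$, and its terms of order three and higher integrate to $O(z^{-3})$.

Euler's beta integral evaluates the term of order $j\le2$ as
$$
(-z)^j\Delta_k^j\Delta_l^j\left[\binom{k+l}jg(k,l)\right]_{k=l=1/z},\qquad g=\frac1{kl}\left(1-\frac{\Gamma(1+k)\Gamma(1+l)}{\Gamma(1+k+l)}\right).
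$$
Here $\Delta$ is the forward difference of step $1/z$, and $\Gamma(\cdot)$ is the gamma function. Writing $\zeta_i=\zeta(i)$,
$$
g=\zeta_2-\zeta_3(k+l)+\zeta_4\big(k^2+\tfrac14kl+l^2\big)-\zeta_5(k^3+l^3)-(2\zeta_5-\zeta_2\zeta_3)\,kl(k+l)+\cdots
$$
Up to $O(z^{-3})$, the three terms are
$$
\zeta_2-\frac{2\zeta_3}z+\frac{9\zeta_4}{4z^2},\qquad \frac{2\zeta_3}z-\frac{15\zeta_4}{2z^2},\qquad \frac{5\zeta_4+8\zeta_5-4\zeta_2\zeta_3}{z^2}.
$$
Their sum gives the claim. ∎

## 7. Conclusions

With exponential weights, the assignment and fractional matching problems remain exactly solvable on the configuration model. The exact formula determines their whole $1/N$ correction without a cycle expansion. It also turns the asymptotic cost estimated in [9] into an explicit, proved quantity, for ordinary matching as well.

Two questions remain open here. The first is to justify the subtraction of loops and double edges in Section 2.4. The second is to find the $1/N$ term of ordinary matching, where long odd cycles are expected to contribute.

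## Appendix. The choice of contour

We prove Lemma 6 and the stated properties of $\Gamma$. Put $\eta=z/2$, $\alpha=u^\eta$ and $\beta=v^\eta$. Define
$$
r_0=\frac{\alpha\beta}{(1-\alpha)(1-\beta)}\ \text{ in (A)},\qquad r_0=\frac\beta{1-\alpha}\ \text{ in (F)}.
$$
In both cases $r_0-1$ has the sign of $\alpha+\beta-1$. Write $p_i,q_i$ for the coefficients of $p,q$. For $t>0$, let $\hat p_i=p_it^i/p(t)$ and $\hat q_i=q_it^i/q(t)$. Then
$$\Lambda'=\hat p_2-\hat p_0-\eta(\hat q_1+2\hat q_2).$$

We first establish two facts in each model.

**(i)** If $r_0\le1$, then $\psi'(r_0)>0$. If $r_0>1$, then $\psi'>0$ somewhere in $(1,r_0]$.

**(ii)** If $r_0<1$, then $\psi(r_0)<1$. If $v$ is small and $x\ge v^{5/4}$, then $\psi(r_0)\le1-cxv$.

### Model (A)

The function
$$f(\alpha)=\frac{1-\alpha^{1/\eta}}{1-\alpha}=\frac1\eta\int_0^1(1-\omega+\omega\alpha)^{1/\eta-1}d\omega$$
is strictly log-convex, with $f(0)=1$. So $f(\tau)>f(\alpha)f(\beta)$ for $\tau=\alpha+\beta$. At $t=r_0$, with $D=1-sxy$, one finds
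$$
\psi=\Big(\frac{\tau^{1/\eta}}D\Big)^z,\qquad D-\tau^{1/\eta}=(1-\tau)\big[f(\tau)-f(\alpha)f(\beta)\big],
$$
$$
\Lambda'=2\alpha\beta\Big[\frac1\tau-\frac{\eta f(\alpha)f(\beta)}D\Big].
$$
Thus $\psi(r_0)-1$ has the sign of $r_0-1$, which proves (i) for $r_0>1$. For $\tau\le1$ we have $\eta f(\tau)\le\tau^{1/\eta-1}$, so $\Lambda'>0$.

For the bound in (ii), use $1-\tau\ge x/2$ and log-convexity with $\alpha\ge\beta$:
$$\frac{f(\tau)}{f(\alpha)f(\beta)}\ge\frac{f(2\beta)}{f(\beta)^2}=1+(2-2^{1/\eta})v+o(v).$$

### Model (F)

Put
$$\nu=v/u,\quad \kappa=\nu^\eta,\quad Y=x/u,\quad g(Y)=\frac{(1+Y)^\eta-1}Y.$$
At $t=r_0$, let $\theta=tY=\kappa/g(Y)\le\kappa/\eta$ and $d=1-\nu+\theta\le1$. Then
$$
\begin{aligned}
\Pi&:=\frac p{tu^z}=1+2\kappa-\kappa^2+\frac{2\kappa^2}t=1-\kappa^2+2\kappa(1+Y)^\eta,\\
L&:=\frac q{u^2}=1+2(1-\nu)\theta+\theta^2+2\nu Y,
\end{aligned}
$$
and
$$\psi=\Pi/L^\eta,\qquad \Lambda'=2\kappa/\Pi-z\theta d/L.$$

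For (i) we prove $L/\theta>\eta d\,\Pi/\kappa$. The coefficients of $1/t$ on the two sides are correctly ordered, since
$$\eta d\,\nu^{\eta-1}\le\eta(1-\nu)\nu^{\eta-1}+\nu^\eta\le1.$$
For the other terms, $[1+2(1-\nu)\theta+\theta^2]/(\theta d)$ decreases in $\theta$, so we may take $\theta=\kappa/\eta$. With $k=1-\kappa$, $j=\nu-\kappa$ and $i=j+(1-1/\eta)\kappa$, the required inequality becomes
$$i^2-j^2+2kj>k^2i.$$
Convexity of $\kappa^{1/\eta-1}$ gives $j\ge(1-1/\eta)\kappa k$. Hence $k^2i\le k^2j+kj\le2kj$. Since $i>j\ge0$, the inequality follows.

For (ii), fix $\nu$ and vary $Y$. We have
$$g\ge\eta(1+Y)^{(\eta-1)/2},\qquad 0\le g'\le\tfrac12\eta(\eta-1)(1+Y)^{\eta-1},$$
so $|\theta'|\le\kappa(\eta-1)/2\eta$. It follows that
$$L'=2\nu+2d\,\theta'\ge(1+1/\eta)\nu,\qquad (\Pi^{1/\eta})'\le2^{1/\eta}\nu.$$
At the value $Y_0\le\kappa$ where $r_0=1$, we have $L=\Pi^{1/\eta}$. As $1+1/\eta>2^{1/\eta}$, we get $L-\Pi^{1/\eta}\ge c\nu(Y-Y_0)$ for $Y\ge Y_0$. In this range $L\le u^{-2}$. If $v$ is small and $x\ge v^{5/4}$, then $Y_0\le\nu^{3/2}\le Y/2$. This proves (ii).

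We also need that, in (F), for all $t\le r_0$,
$$
\hat q_1\le\tfrac14,\qquad \hat p_1/\hat q_1>\eta, \tag{8}
$$
where the ratio is extended continuously to $x=y$. The first bound follows from $q_1t/q_0\le z^{-1}4\nu(1-\nu)\le1/3$.

For the second, $p/q$ increases in $t$, because $p_0/q_0\le p_1/q_1\le p_2/q_2$. So it suffices to take $t=r_0$. There $\nu\le1-(1-\kappa)/\eta$ gives
$$\frac L\theta-\frac\Pi\kappa\ge\Big(1-\frac1\eta\Big)\Big(\frac\eta\kappa+\kappa-2\Big)>0.$$
Now use $\hat p_1=(1-\kappa^2)/\Pi$, $\hat q_1=2(1-\nu)\theta/L$ and $\kappa^{-1}-\kappa\ge z(1-\nu)$.

### The curve and the critical point

By (i) and symmetry, $H<0$ on $\alpha+\beta=1$. Also $H$ is strictly convex in $x$ and positive at $x=0$. So $\xi(y)$ is its only zero with $\alpha+\beta>1$, and $H_x<0$ there. Symmetry gives the other stated properties of $\Gamma$. We also get $\xi\le1-\alpha<\beta$.

The numerator of $\Lambda'$ is
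$$(p_2t^2-p_0)\,q-\eta(q_1t+2q_2t^2)\,p.$$
All its coefficients, except possibly that of $t^2$, are nonpositive, and the two extreme ones are negative. By Descartes' rule and (i), $\psi'$ has exactly two positive zeros, both simple. They satisfy $r<r_0$ and $r'>\min(1,r_0)$. In particular $\Lambda''>0$ at $r$. Together with (ii), this proves parts 1 and 4 of Lemma 6.

### The circle

At $t=r$ we have $\eta(\hat q_1+2\hat q_2)=\hat p_2-\hat p_0<1$. Hence
$$\hat q_0-\hat q_2>\tfrac13,\qquad 1-\hat p_1>\eta\hat q_1.$$
The zeros of $q$ are conjugate or equal, so their modulus is $r\sqrt{\hat q_0/\hat q_2}>r$. On $|t|=r$ this gives
$$|q|\ge\big(\sqrt{\hat q_0}-\sqrt{\hat q_2}\big)^2q(r)\ge q(0)/18.$$

Put $w=2-2\cos\varphi$. In (A), let $V_1,V_2,V_3$ be the variances of the tilted linear factors of $p$ and of $\sqrt q$. Then $\Lambda''=V_1+V_2-zV_3>0$, which implies $V_1^l+V_2^l\ge zV_3^l$ for every $l\geq 1$. Hence
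$$
2\ln\frac{|\psi(t)|}{\psi(|t|)}=-\sum_{l\ge1}\frac{w^l}l\big(V_1^l+V_2^l-zV_3^l\big)\le-\Lambda''w.
$$

In (F), write $\hat q=q(t)/q(|t|)$, and define $\hat p$ similarly. Then $|\hat q|^2=1-Q$, where
$$Q=aw+\hat q_0\hat q_2\,w(4-w),\qquad a=\hat q_1(1-\hat q_1),$$
and $|\hat p|^2$ has the analogous form. The function $G(Q)=(1-Q)^\eta-1+\eta Q$ is increasing. Therefore
$$|\hat q|^z\ge1-\eta Q+bw^2,\qquad b=\inf_{0<w\le4}G(aw)/w^2.$$

For $z\ge4$ the infimum is attained at $w=4$, where this lower bound equals $(1-2\hat q_1)^z$. For $z=3$ we have $b=3a^2/8$, and its value at $w=4$ is $1-6a+6a^2$. By (8) and $1-\hat p_1>\eta\hat q_1$, we have $\hat q_1\le1/4$ and $z\hat q_1\le1$. So in both cases the value at $w=4$ is at least $(1-z\hat q_1)^2$.

Subtract $|\hat p|^2$ from the lower bound. The result is a quadratic in $w$ that vanishes at $w=0$ with slope $\Lambda''$. Thus
$$
|\hat q|^z-|\hat p|^2\ge\Lambda''\sin^2\varphi+4(\hat p_1-\eta\hat q_1)(1-\hat p_1-\eta\hat q_1)\sin^4(\varphi/2).
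$$
This completes part 2. The hypotheses used in both models persist near a compact arc of $\Gamma$ for $|t|$ near $1$. There, in (F), $\hat p_1-\eta\hat q_1\ge c(y-x)$ by (8). Part 3 follows. ∎
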